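\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sup norms of orthogonal and Picard Eisenstein series]{The sup norm of Eisenstein series on orthogonal and Picard modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $(V,Q)$ be a rational quadratic space of signature $(p,q)$, let $L\subset V$ be a lattice on which $Q$ is integral, and let $\phi$ be a function on $L/ML$ for some $M\geq 1$. The symmetric space $\mathcal D$ of $O(p,q)$ consists of the maximal negative definite subspaces $z\subset V\otimes\R$. Write $|x|_z$ for the length of the orthogonal projection of $x$ to $z$. The Eisenstein series attached to isotropic lines is
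\begin{equation}
\label{eq:Zdef}
Z(z,s)=Z_{L,\phi}(z,s)=\sum_{\substack{0\neq x\in L\\ Q(x)=0}}\phi(x)|x|_z^{-s}.
\end{equation}
It converges for $\re(s)>2\rho$, where $\rho=\frac{p+q}{2}-1$, and its critical line is $\re(s)=\rho$.

\begin{theorem}
\label{thm:orthogonal}
Suppose that $p+q$ is even and $p>q\geq 2$. Let $\Omega\subset\mathcal D$ be compact. Then for $T\geq 1$,
\begin{equation}
\label{eq:upper}
\max_{z\in\Omega}|Z(z,\rho+iT)|\ll_{L,\phi,\Omega,\eps}T^{p/2-1+\eps}.
\end{equation}
The exponent is best possible: if $\phi=1$ and $\Omega$ has an interior point, then for some $C>1$ and all large $T$,
\begin{equation}
\label{eq:lower}
\max_{z\in\Omega}\frac1T\int_{T/C}^{CT}|Z(z,\rho+it)|\,dt\gg T^{p/2-1}.
\end{equation}
\end{theorem}

The case $q=2$ applies to complex hyperbolic space. Let $K$ be an imaginary quadratic field with ring of integers $\cO$, and let $(V,h)$ be a Hermitian space over $K$ of signature $(n,1)$, with $n\geq 2$. The form $Q(x)=h(x,x)$ has signature $(2n,2)$, so $\rho=n$, and the negative complex lines form a copy of $\mathbb H^n_{\mathbb C}$ inside $\mathcal D$. Given a congruence subgroup $\Gamma$ of $SU(V)$, an isotropic vector $x_0\neq 0$, and an $\cO$-lattice $L$, set
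\begin{equation}
E_{\Gamma,x_0}(z,s)=\sum_{x\in\Gamma x_0}|x|_z^{-s},
\qquad
E_L(z,s)=\sum_{Kx}\Nm(\mathfrak c(x))^{s/2}|x|_z^{-s}.
\end{equation}
The second sum is over the isotropic lines, and $\mathfrak c(x)$ is the smallest fractional ideal with $x\in\mathfrak c(x)L$. Up to normalization, $E_{\Gamma,x_0}$ is the Eisenstein series of $\Gamma$ at the cusp $Kx_0$, while $E_L$ is the spherical Eisenstein series of the lattice.

\begin{theorem}
\label{thm:Picard}
Let $\Omega\subset\mathbb H^n_{\mathbb C}$ be compact, and let $T\geq 1$.
\begin{enumerate}
\item[(i)] For $n=2$, every congruence subgroup $\Gamma$, and every cusp,
\begin{equation}
\max_{z\in\Omega}|E_{\Gamma,x_0}(z,2+iT)|\ll T^{1+\eps}.
\end{equation}
For every $\Gamma$ there are a cusp and a point $z$ at which the exponent $1$ cannot be lowered.
\item[(ii)] For every $n\geq 2$ and every $L$,
\begin{equation}
\max_{z\in\Omega}|E_L(z,n+iT)|\ll T^{n-1+\eps},
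\end{equation}
and there is a point $z$ at which the exponent $n-1$ cannot be lowered.
\end{enumerate}
\end{theorem}

Part (i) settles the sup norm problem on compact sets for the continuous spectrum of all congruence Picard modular surfaces. The general local bound for an eigenfunction in four real dimensions has exponent $3/2$. The group $SU(2,1)$ is among the exceptions in Marshall's power saving for quasi-split groups \cite{Marshall}, and we know of no earlier improvement on the local exponent for the series in Theorem \ref{thm:Picard}.

On the modular surface, Young \cite{Young} obtained the exponent $3/8$ by adapting the amplification method of Iwaniec and Sarnak \cite{IS}. This was extended to higher level and to number fields in \cite{HuangXu} \cite{Assing}, and improved to $1/3$ by Blomer \cite{Blomer}. Exact exponents are rare. Blomer found the exponent for Epstein zeta functions in at least four variables, and Kelmer, Kontorovich, and Lutsko \cite{KKL} deduced that it is $1/2$ for $SL_2(\Z[i])$. For $q=1$, Kelmer and Yu \cite{KY} proved the convexity bound for a family of forms, and evaluated some of the series at special points. It is suggested in \cite{KKL} that the true exponent on an arithmetic real hyperbolic manifold of dimension $d$ is $(d-2)/2$. Theorem \ref{thm:Picard} gives this value in the complex hyperbolic case.

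The condition $p>q$ is natural. If $L=E_8\oplus E_8(-1)$ and $z$ is spanned by the second summand, then
\begin{equation}
Z(z,2s)=240^2\,2^{-s}\,\frac{\zeta(s)\zeta(s-3)^2\zeta(s-6)}{\zeta(2s-6)},
\end{equation}
so \eqref{eq:upper} in signature $(8,8)$ would imply the Lindel\"of hypothesis. We do not treat odd $p+q$. Nor do we treat the individual cusps when $n\geq 3$, since separating them would involve automorphic forms on a definite unitary group in $n-1$ variables.

\section{Notation and a form of the delta method}
Let $N=p+q$ and $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. Given $z\in\Omega$, write $x=x_++x_-$ with $x_-\in z$ and $x_+\in z^\perp$. We identify $z^\perp$ and $z$ with $\R^p$ and $\R^q$ in such a way that
\begin{equation}
Q(x)=\tfrac12(|x_+|^2-|x_-|^2),\qquad |x|_z=|x_-|.
\end{equation}
The norms $|x|=(|x_+|^2+|x_-|^2)^{1/2}$ are uniformly equivalent for $z\in\Omega$, and the covolume $\mathcal V$ of $L$ does not depend on $z$. We enlarge $M$ so that $2\det L$ divides $M$, and put $\Lambda=M^{-1}L^*$, where $L^*$ is the dual lattice. Thus $|b|\gg 1$ for nonzero $b\in\Lambda$, and the values $Q(b)$ are rational with bounded denominators.

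We write $s=\rho+u$ and $t=\im(u)$, and work in the rectangle
\begin{equation}
\mathcal R=\{u:\ 0\leq\re(u)\leq N,\ \ T\leq t\leq 2T\}.
\end{equation}
A function \emph{continues to $\mathcal R$} if it extends continuously to $\mathcal R$ and holomorphically to its interior. All estimates are uniform in $z\in\Omega$ and $u\in\mathcal R$. The letter $A$ denotes an arbitrarily large constant, $\ell$ denotes a prime, and $\tau^*=(1+\tau^2)^{1/2}$.

We detect the equation $Q(x)=0$ with a variant of the delta symbol of Duke, Friedlander, and Iwaniec \cite{DFI} and Heath-Brown \cite{HB}. It comes from writing the constant function as an incomplete Eisenstein series, a device also used by Nelson \cite{Nelson}. For $y>0$, let
\begin{equation}
F(y)=2(2\pi y^2-1)e^{-\pi y^2},\qquad P(y)=\sum_{j\geq 1}F(jy).
\end{equation}
The function $P$ and its derivatives decay rapidly at infinity. By Poisson summation, $P(y)=1-4\pi y^{-3}\sum_{j\geq1}j^2e^{-\pi j^2/y^2}$, so $P$ is bounded. Its Mellin transform is
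\begin{equation}
\label{eq:PMellin}
\widetilde P(\nu)=\int_0^\infty P(y)y^\nu\frac{dy}{y}=(\nu-1)\pi^{-\nu/2}\Gamma(\nu/2)\zeta(\nu).
\end{equation}

\begin{lemma}
\label{lemma:delta}
For $B>0$ and $m\in\Z$,
\begin{equation}
(1-P(B))\,\delta_{m=0}=\frac1{B^2}\sum_{c\geq1}\ \sideset{}{^*}\sum_{a\bmod c}e\Big(\frac{am}{c}\Big)\int_\R P\Big(\frac{c\tau^*}{B}\Big)e\Big(\frac{\tau m}{B^2}\Big)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The function $v\mapsto F(|v|)$ on $\R^2$ is the negative of its Fourier transform, and a plane lattice of covolume one is a rotation of its dual. Hence $F(|v|)$ sums to zero over any such lattice. Since $F(0)=-2$, it follows that $\sum P(|v|)=1$, where $v$ runs over the primitive vectors up to sign. For the lattice of vectors $(c/B,B(c\alpha-a))$, this reads
\begin{equation}
1-P(B)=\sum_{c\geq1}\sum_{\substack{a\in\Z\\(a,c)=1}}P\Big(\frac cB\sqrt{1+B^4(\alpha-a/c)^2}\Big).
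\end{equation}
Multiply by $e(m\alpha)$, integrate over $0\leq\alpha\leq1$, and put $\alpha=a/c+\tau/B^2$.
\end{proof}

Fix a smooth function $w\geq0$ supported in $[1,2]$ with $\int w(y)^2\,dy/y=1$, and set
\begin{equation}
\Phi(x)=w(|x_+|)\,w(|x_-|)\,|x_-|^{-s},\qquad
G(\tau,\xi)=\int_{\R^N}\Phi(x)\,e(\tau Q(x)-\langle\xi,x\rangle)\,dx.
\end{equation}
For $b\in\Lambda$, define
\begin{align}
S_c(b)&=\frac1{(cM)^N}\ \sideset{}{^*}\sum_{a\bmod c}\ \sum_{x\in L/cML}\phi(x)\,e\Big(\frac{aQ(x)+\langle b,x\rangle}{c}\Big),
\qquad D(b)=\sum_{c\geq1}S_c(b)c^{\rho-u},\\
\label{eq:Psi}
\Psi(b)&=\int_\R\int_0^\infty\Big(\frac{\tau^*}{y}\Big)^{\rho-u}P(y)\,G\Big(\tau,\frac{\tau^*b}{y}\Big)\frac{dy}{y}\,d\tau.
\end{align}

\begin{lemma}
\label{lemma:dual}
For $\re(s)>N$,
\begin{equation}
\label{eq:dual}
Z(z,s)=R(s)+\mathcal V^{-1}\sum_{b\in\Lambda}D(b)\Psi(b),
\end{equation}
where $R$ is entire, and $R(s)\ll1$ for $u\in\mathcal R$.
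\end{lemma}

\begin{proof}
Let $\Sigma(B)$ be the sum of $\phi(x)\Phi(x/B)$ over $x\in L$ with $Q(x)=0$. Since $|x_+|=|x_-|$ for such $x$, we have $Z(z,s)=\int_0^\infty\Sigma(B)B^{-s}\,dB/B$. Define $R(s)$ by inserting $P(B)$ in this integral. It has the stated properties because $\Sigma(B)\ll B^N$, and $\Sigma(B)=0$ for small $B$. By Lemma \ref{lemma:delta} and Poisson summation modulo $cML$,
\begin{equation}
(1-P(B))\Sigma(B)=\frac{B^{N-2}}{\mathcal V}\sum_{c\geq1}\sum_{b\in\Lambda}S_c(b)\int_\R P\Big(\frac{c\tau^*}{B}\Big)G\Big(\tau,\frac{Bb}{c}\Big)d\tau.
\end{equation}
We integrate against $B^{-s}\,dB/B$ and substitute $B=c\tau^*/y$. As $N-2-s=\rho-u$, this gives \eqref{eq:dual}. Everything converges absolutely for $\re(s)>N$, since $S_c(b)\ll c$ and, by partial integration, $G(\tau,\xi)\ll_{s}(1+|\xi|/\tau^*)^{-A}$.
\end{proof}

When $p=q+2$, which is the case of the Picard surfaces, we can afford no loss in estimating \eqref{eq:dual}. Two facts make this possible. First, because $N$ is even, the sums $S_c(b)$ are essentially Ramanujan sums, as in the work of Heath-Brown \cite{HB} and Getz \cite{Getz}. Consequently $D(b)$ is nearly bounded on the critical line unless $Q(b)=0$, when it may be as large as $T^{1/2}$. Second, we have extended $|x|_z^{-s}$ off the cone so that it oscillates only in the $q$ negative directions. This confines $b$ to a bounded neighborhood of the subspace $z$, and such a neighborhood contains only boundedly many isotropic vectors of $\Lambda$.

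\section{Preliminary estimates}
We start with the sum over the moduli.

\begin{lemma}
\label{lemma:D}
The series $D(b)$ continues to $\mathcal R$, where it satisfies
\begin{equation}
D(b)\ll
\begin{cases}
(T|b|)^\eps,&\text{if }Q(b)\neq0,\\
T^{1/2+\eps},&\text{if }Q(b)=0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may assume that $\phi=\prod_\ell\phi_\ell$, where $\phi_\ell$ is supported on $L_\ell=L\otimes\Z_\ell$ and satisfies $\phi_\ell(ax)=\psi_\ell(a)\phi_\ell(x)$ for a character $\psi_\ell$ of $\Z_\ell^\times$. For $\ell\nmid M$, the function $\phi_\ell$ is the indicator of $L_\ell$, and $\psi_\ell=1$. Let $e_\ell$ be the characters of $\Q_\ell/\Z_\ell$ whose product is $e$ on $\Q$. Give $L_\ell$ volume one, and put
\begin{equation}
S_{\ell,k}=\sideset{}{^*}\sum_{a\bmod\ell^k}\int\phi_\ell(x)\,e_\ell\Big(\frac{aQ(x)+\langle b,x\rangle}{\ell^k}\Big)dx,
\qquad \beta_\ell=\prod_{\ell'\neq\ell}\psi_{\ell'}(\ell).
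\end{equation}
Factor $S_c(b)$ by the Chinese remainder theorem. If $\ell^k\|c$, we replace $x$ by $(c/\ell^k)x$ in the factor at $\ell$, which turns it into $\psi_\ell(c/\ell^k)S_{\ell,k}$. Therefore
\begin{equation}
D(b)=\prod_\ell D_\ell,\qquad D_\ell=\sum_{k\geq0}\beta_\ell^kS_{\ell,k}\,\ell^{k(\rho-u)}.
\end{equation}

Let $\chi_\ell(\tau)$ be the Hilbert symbol $(\tau,(-1)^{N/2}\det L)_\ell$. Since $N$ is even, Weil's formula for the Fourier transform of a quadratic character \cite{Weil} gives
\begin{equation}
\label{eq:Weil}
\int\phi_\ell(x)\,e_\ell(\tau Q(x)+\langle\xi,x\rangle)\,dx
=\kappa_\ell\,\chi_\ell(\tau)\,|\tau|_\ell^{-N/2}\,e_\ell(-Q(\xi)/\tau)\,\phi_\ell(-\xi/\tau)
\end{equation}
as soon as $Q/\tau$ is integral on the support of $\widehat\phi_\ell$. Here $\kappa_\ell$ is a constant. For $\ell\nmid M$ we have $\kappa_\ell=1$, and the formula holds for $|\tau|_\ell\geq1$. Taking $\tau=a\ell^{-k}$ and $\xi=b\ell^{-k}$, we find
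\begin{equation}
\label{eq:localterm}
\beta_\ell^kS_{\ell,k}\,\ell^{k\rho}
=\kappa_\ell\,\phi_\ell(-b)\,(\beta_\ell\chi_\ell(\ell))^k\int_{\Z_\ell^\times}\overline{\chi_\ell\psi_\ell}(a)\,e_\ell\Big(-\frac{Q(b)}{a\ell^k}\Big)da.
\end{equation}
This is valid for $k\geq1$ if $\ell\nmid M$, and otherwise for $k\geq k_0$, with $k_0$ independent of $b$.

Let $\theta$ be the primitive Dirichlet character whose component on $\Z_\ell^\times$ is $\chi_\ell\psi_\ell$. By Hilbert reciprocity, $\beta_\ell\chi_\ell(\ell)=\theta(\ell)$ whenever $\theta$ is unramified at $\ell$. For $\ell\nmid M$ the integral in \eqref{eq:localterm} is a normalized Ramanujan sum, and so
\begin{equation}
D_\ell=(1-\theta(\ell)\ell^{-1-u})\sum_{0\leq k\leq v_\ell(Q(b))}\theta(\ell)^k\ell^{-ku}.
\end{equation}
Now let $\ell\mid M$. If $Q(b)\neq0$, then \eqref{eq:localterm} is bounded and vanishes for $k>v_\ell(Q(b))+O(1)$, so $D_\ell\ll\log(2+|b|)$ on $\mathcal R$. If $Q(b)=0$, then \eqref{eq:localterm} vanishes when $\theta$ is ramified at $\ell$, and is a bounded multiple of $\theta(\ell)^k$ otherwise. In this case $(1-\theta(\ell)\ell^{-u})D_\ell$ is a polynomial in $\ell^{-u}$ with bounded degree and coefficients.

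Using the divisor bound, we conclude that
\begin{equation}
D(b)\ll\frac{|b|^\eps}{|L(1+u,\theta)|}\quad\text{if }Q(b)\neq0,
\qquad
D(b)\ll\Big|\frac{L(u,\theta)}{L(1+u,\theta)}\Big|\quad\text{if }Q(b)=0.
\end{equation}
The lemma follows from the classical bounds $L(1+u,\theta)^{-1}\ll T^\eps$ and $L(u,\theta)\ll T^{1/2+\eps}$ on $\mathcal R$.
\end{proof}

The archimedean integral factors as $G=G_+G_-$, where
\begin{align}
G_+&=\int_{\R^p}w(|x|)\,e(\tfrac12\tau|x|^2-\xi_+\cdot x)\,dx,\\
G_-&=\int_{\R^q}w(|x|)|x|^{-s}\,e(-\tfrac12\tau|x|^2+\xi_-\cdot x)\,dx.
\end{align}

\begin{lemma}
\label{lemma:G}
For all $\tau$,
\begin{equation}
\label{eq:Gplus}
G_+\ll(\tau^*)^{-p/2}\Big(1+\frac{|\xi_+|}{\tau^*}\Big)^{-A}.
\end{equation}
If $|\tau|\leq T/100$, then
\begin{equation}
\label{eq:Gsmall}
G_-\ll T^{-q/2}\Big(1+\frac{|\xi_-|}{T}\Big)^{-A},
\end{equation}
and if $|\tau|\geq T/100$, then
\begin{equation}
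\label{eq:Glarge}
G_-\ll|\tau|^{-q/2}\min\Big\{T^{q/2},\ T^{1/6}\Big(\frac{|\tau|}{|\xi_-|}\Big)^{\frac{q-1}{2}}\Big\}\Big(1+\frac{|\xi_-|}{|\tau|}\Big)^{-A}.
\end{equation}
Finally, there is a constant $C_0=C_0(N)\geq1$ such that for $|\tau|\geq1$,
\begin{equation}
\label{eq:Gasymptotic}
G(\tau,\xi)=\gamma|\tau|^{-N/2}e\Big(-\frac{Q(\xi)}{\tau}\Big)\Big[\Phi\Big(\frac\xi\tau\Big)+O\Big(\frac{T^{C_0}}{|\tau|}\Big(1+\frac{|\xi|}{|\tau|}\Big)^{-2N}\Big)\Big],
\end{equation}
where $|\gamma|=1$ and $\gamma$ depends only on the sign of $\tau$.
\end{lemma}

\begin{proof}
Write $\Phi(x)=\int\widehat\Phi(\eta)e(\langle\eta,x\rangle)\,d\eta$. The Fresnel integral gives
\begin{equation}
\label{eq:Fresnel}
G(\tau,\xi)=\gamma|\tau|^{-N/2}e\Big(-\frac{Q(\xi)}{\tau}\Big)\int\widehat\Phi(\eta)\,e\Big(\frac{\langle\eta,\xi\rangle-Q(\eta)}{\tau}\Big)d\eta.
\end{equation}
The derivatives of $\widehat\Phi(\eta)(e(-Q(\eta)/\tau)-1)$ of order at most $2N$ have $L^1$ norm $O(T^{C_0}/|\tau|)$, and \eqref{eq:Gasymptotic} follows. The analogue of \eqref{eq:Fresnel} on $\R^p$ shows that $G_+\ll(\tau^*)^{-p/2}$. Once $|\xi_+|$ exceeds a large multiple of $\tau^*$, partial integration gives $G_+\ll|\xi_+|^{-A}$. This proves \eqref{eq:Gplus}.

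The phase of $G_-$ has gradient $\xi_--\big(\frac{t}{2\pi|x|^2}+\tau\big)x$. Hence $G_-\ll|\xi_-|^{-A}$ once $|\xi_-|$ exceeds a large multiple of $T+|\tau|$. If $|\tau|\leq T/100$, the second term of the gradient has length $\asymp T$ for $1\leq|x|\leq2$, so $G_-\ll(T+|\xi_-|)^{-A}$ unless $|\xi_-|\asymp T$.

Next we use polar coordinates. The Fourier transform of the measure on the unit sphere of $\R^q$, at radius $r$, has the form $\sum_\pm e(\pm r)a_\pm(r)$ with $a_\pm^{(j)}(r)\ll(1+r)^{-(q-1)/2-j}$. Thus $G_-$ is a sum of two integrals over $1\leq y\leq2$. Their amplitudes have total variation $O((1+|\xi_-|)^{-(q-1)/2})$, and their phases $f$ satisfy
\begin{equation}
f''(y)=\frac{t}{2\pi y^2}-\tau,\qquad |f'''(y)|\asymp T.
\end{equation}
We apply van der Corput's lemma \cite[Chapter VIII]{Stein}. For $|\tau|\leq T/100$ we have $|f''|\gg T$, which completes the proof of \eqref{eq:Gsmall}. For $|\tau|\geq T$ we have $|f''|\gg|\tau|$, and in the remaining range the third derivative saves $T^{-1/3}\asymp T^{1/6}|\tau|^{-1/2}$. This gives the second bound in \eqref{eq:Glarge}.

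For the first bound, \eqref{eq:Gsmall} with $\tau=0$ shows that the Fourier transform of $w(|x|)|x|^{-s}$ has $L^1$ norm $O(T^{q/2})$. The analogue of \eqref{eq:Fresnel} on $\R^q$ then gives $G_-\ll(T/|\tau|)^{q/2}$.
\end{proof}

\section{A pointwise bound via the dual sum}

\begin{lemma}
\label{lemma:Psi}
Each $\Psi(b)$ continues to $\mathcal R$. There we have
\begin{equation}
\sum_{Q(b)\neq0}|b|^\eps|\Psi(b)|\ll T^{p/2-1+\eps},
\qquad
\sum_{Q(b)=0}|\Psi(b)|\ll T^{1/6+\eps},
\end{equation}
and both sums converge uniformly.
\end{lemma}

\begin{proof}
For $b=0$, we have $\Psi(0)=\widetilde P(u-\rho)\int(\tau^*)^{\rho-u}G(\tau,0)\,d\tau$. Since $w$ vanishes near the origin, $G(\tau,0)\ll(\tau^*)^{-A}$. By \eqref{eq:PMellin}, $\Psi(0)$ continues to $\mathcal R$ and is bounded there.

For $b\neq0$, let $T_1=T^{C_0+1}$. We write $\Psi=\Psi_1+\Psi_2+\Psi_3$ according to the ranges $|\tau|\leq T/100$, $T/100<|\tau|\leq T_1$, and $|\tau|>T_1$ in \eqref{eq:Psi}. On $\mathcal R$,
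\begin{equation}
\label{eq:weight}
(\tau^*/y)^{\rho-u}P(y)\ll(\tau^*/y)^\rho(1+y)^{-A}.
\end{equation}

We begin with $\Psi_1$, which gives the main contribution. Put $Y=yT/\tau^*$, and note that $y\leq2Y$. By \eqref{eq:Gplus} and \eqref{eq:Gsmall},
\begin{equation}
\label{eq:G1}
G(\tau,\tau^*b/y)\ll(\tau^*)^{-p/2}T^{-q/2}\,W(b),\qquad
W(b)=\Big(1+\frac{|b_+|}{y}\Big)^{-A}\Big(1+\frac{|b_-|}{Y}\Big)^{-A}.
\end{equation}
We claim that
\begin{equation}
\label{eq:latticesum}
\sum_{b\neq0}|b|^\eps W(b)\ll(1+y)^pY^{\rho+\eps}.
\end{equation}
If $Y\leq1$, this follows from $W(b)\ll(Y/|b|)^A$. If $Y\geq1$, the sum is $O((1+y)^pY^{q+\eps})$, because every unit ball contains $O(1)$ points of $\Lambda$. Our hypotheses give $p\geq q+2$, that is $q\leq\rho$, and the claim follows. Combining \eqref{eq:weight}--\eqref{eq:latticesum},
\begin{equation}
\sum_{b\neq0}|b|^\eps|\Psi_1(b)|
\ll T^{\rho-q/2+\eps}\int_\R(\tau^*)^{-p/2}d\tau\int_0^\infty y^\eps(1+y)^{p-A}\frac{dy}{y}
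\ll T^{p/2-1+\eps}.
\end{equation}
If $Q(b)=0$, then $|b_+|\asymp|b|$, so $W(b)\ll(y/|b|)^{2N}$. In this case
\begin{equation}
\Psi_1(b)\ll|b|^{-2N}\,T^{-q/2}\int_{|\tau|\leq T}(\tau^*)^{q/2-1}d\tau\ll|b|^{-2N}.
\end{equation}

In the second range $\tau^*\asymp|\tau|$. By \eqref{eq:Gplus} and the first bound in \eqref{eq:Glarge},
\begin{equation}
G(\tau,\tau^*b/y)\ll T^{q/2}|\tau|^{-N/2}(y/|b|)^{2N}.
\end{equation}
Since $\rho-N/2=-1$, the $\tau$-integral contributes a logarithm, and $\Psi_2(b)\ll T^{q/2+\eps}|b|^{-2N}$. This is acceptable for $Q(b)\neq0$, as $q/2\leq p/2-1$. If $Q(b)=0$, then $|\xi_-|/|\tau|\asymp|b|/y$ for $\xi=\tau^*b/y$. The second bound in \eqref{eq:Glarge} then gives $\Psi_2(b)\ll T^{1/6+\eps}|b|^{-2N}$.

It remains to continue $\Psi_3(b)$ and show that it is $O(|b|^{-2N})$. The function $\Phi$ is even, its gradient is $O(T)$, and $\tau^*/|\tau|=1+O(\tau^{-2})$. So \eqref{eq:Gasymptotic} yields
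\begin{equation}
G\Big(\tau,\frac{\tau^*b}{y}\Big)=\gamma|\tau|^{-N/2}e\Big(-\frac{(\tau^*)^2Q(b)}{\tau y^2}\Big)\Big[\Phi\Big(\frac by\Big)+O\Big(\frac{T^{C_0}}{|\tau|}\Big(\frac{y}{|b|}\Big)^{2N}\Big)\Big].
\end{equation}
The integral of the error term converges absolutely on $\mathcal R$, and is $O(|b|^{-2N})$ by the choice of $T_1$. The main term contributes
\begin{equation}
\label{eq:tail}
\int_{|\tau|>T_1}\gamma\,(\tau^*)^{\rho-u}|\tau|^{-N/2}J(\tau)\,d\tau,
\end{equation}
where
\begin{equation}
J(\tau)=\int_0^\infty y^{u-\rho}P(y)\,\Phi\Big(\frac by\Big)e\Big(-\frac{(\tau^*)^2Q(b)}{\tau y^2}\Big)\frac{dy}{y}.
\end{equation}
The last integrand is supported on $y\asymp|b|$. If $Q(b)\neq0$, then $|Q(b)|\gg1$, and one partial integration gives $J(\tau)\ll T|\tau|^{-1}|b|^{-2N}$. Then \eqref{eq:tail} converges absolutely and is $O(|b|^{-2N})$. If $Q(b)=0$, then $J$ is independent of $\tau$ and is $O(|b|^{-2N})$, while
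\begin{equation}
\int_{T_1}^\infty(\tau^*)^{\rho-u}\tau^{-N/2}d\tau=\frac{T_1^{-u}}{u}+\int_{T_1}^\infty\big((\tau^*/\tau)^{\rho-u}-1\big)\tau^{-1-u}d\tau.
\end{equation}
The integrand on the right is $O(T\tau^{-3})$, so this expression continues to $\mathcal R$ and is bounded there.
\end{proof}

By Lemmas \ref{lemma:D} and \ref{lemma:Psi}, the right side of \eqref{eq:dual} continues to $\mathcal R$, and
\begin{equation}
\label{eq:strip}
Z(z,\rho+u)\ll T^{p/2-1+\eps}+T^{2/3+\eps}\qquad(u\in\mathcal R).
\end{equation}
Since $p\geq4$, this proves \eqref{eq:upper}.

\section{A lower bound on average}
Here we prove \eqref{eq:lower}, so $\phi=1$. We look for a resonance in a nonlinear twist of \eqref{eq:Zdef}, of the kind studied for $L$-functions in \cite{KP}. An average over $z$ will make all its terms point in the same direction.

Rational subspaces are dense in $\mathcal D$, so some interior point $z_0$ of $\Omega$ contains a nonzero vector $v\in L$. Let $k=(-\langle v,v\rangle)^{1/2}$, and define
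\begin{equation}
U(z,B)=\sum_{\substack{x\in L\\Q(x)=0}}w(|x|_z/B)\,e(k|x|_z).
\end{equation}

\begin{lemma}
\label{lemma:resonance}
For large $B$, we have $\max_{z\in\Omega}|U(z,B)|\gg B^{N-2-(q-1)/2}$.
\end{lemma}

\begin{proof}
We take coordinates with respect to $z_0$, and write $x_-=(\eta(x),\lambda(x))\in\R^{q-1}\times\R$ with $\lambda(x)=\langle x,v\rangle/k$. Let $H$ be the stabilizer of $v$ in $SO(V\otimes\R)$. For $g\in H$,
\begin{equation}
|x|_{g^{-1}z_0}^2=|\eta(gx)|^2+\lambda(x)^2.
\end{equation}
Choose $\psi\in C_c^\infty(H)$ with $\psi\geq0$ and $\psi(1)>0$, such that $g^{-1}z_0\in\Omega$ on its support.

For real isotropic $x\neq0$, the map $g\mapsto\eta(gx)$ is a submersion. Indeed $(gx)_+\neq0$, and the hyperbolic rotations mixing this vector with a vector of $z_0\cap v^\perp$ move $\eta(gx)$ in any desired direction. The image of $\psi(g)\,dg$ under this map is therefore $\omega(x,\eta)\,d\eta$, where $\omega\geq0$ is smooth in both variables. Moreover $\omega(x,0)>0$ if $\eta(x)=0$.

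Put $x'=x/B$ and $r(\eta)=(|\eta|^2+\lambda(x')^2)^{1/2}$. The contribution of $x$ to $\int\psi(g)U(g^{-1}z_0,B)\,dg$ is
\begin{equation}
\label{eq:oneterm}
\int_{\R^{q-1}}\omega(x',\eta)\,w(r(\eta))\,e(kB\,r(\eta))\,d\eta.
\end{equation}
It vanishes unless $x'$ lies in a fixed compact subset of the cone not containing the origin. On the support of $w(r(\eta))$ the phase is smooth. Its only possible critical point is $\eta=0$, where $1\leq|\lambda(x')|\leq2$ and the Hessian is positive definite. By stationary phase, \eqref{eq:oneterm} equals
\begin{equation}
e\Big(kB|\lambda(x')|+\frac{q-1}{8}\Big)(kB)^{-\frac{q-1}{2}}f(x')+O\big(B^{-\frac{q+1}{2}}\big)
\end{equation}
uniformly in $x'$, where $f(x')=\omega(x',0)\,w(|\lambda(x')|)\,|\lambda(x')|^{(q-1)/2}$.

The function $f$ is smooth, nonnegative, and not identically zero, and $kB|\lambda(x')|=|\langle x,v\rangle|$ is an integer. Since $N\geq5$, the asymptotic formula for zeros of a quadratic form \cite[Theorem 5]{HB} shows that $\sum_xf(x/B)\gg B^{N-2}$, and that $O(B^{N-2})$ vectors contribute to the error term. The lemma follows.
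\end{proof}

By Mellin inversion,
\begin{equation}
U(z,B)=\frac1{2\pi i}\int_{(N)}Z(z,s)B^sI(s)\,ds,\qquad I(s)=\int_0^\infty w(y)e(kBy)y^s\frac{dy}{y}.
\end{equation}
In vertical strips $I(s)\ll B^{-1/2}$, and $I(s)\ll(B+|t|)^{-A}$ unless $B/C\leq|t|\leq CB$, for a suitable $C$. Using \eqref{eq:strip} and $Z(z,\bar s)=\overline{Z(z,s)}$, we move the parts of the contour with $|t|\geq1$ to the line $\re(s)=\rho$. The remaining bounded segments are negligible, so
\begin{equation}
U(z,B)\ll1+B^{\rho-1/2}\int_{B/C}^{CB}|Z(z,\rho+it)|\,dt.
\end{equation}
Since $N-2-\frac{q-1}{2}-(\rho-\frac12)=\frac p2$, Lemma \ref{lemma:resonance} with $B=T$ gives \eqref{eq:lower}. This finishes the proof of Theorem \ref{thm:orthogonal}.

\section{Completion of the proof for unitary groups}
We turn to Theorem \ref{thm:Picard}. Let $\mathbf G=SU(V)$. After scaling, we may assume that $Q$ is integral on $L$.

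We first prove the upper bounds. Let $\mathfrak a_i$ be integral ideals representing the ideal classes of $K$. Grouping the isotropic vectors into lines gives
\begin{equation}
\sum_i\Nm(\mathfrak a_i)^{s/2}Z_{\mathfrak a_iL,1}(z,s)=|\cO^\times|\,\zeta_K(s/2)\,E_L(z,s).
\end{equation}
For $s=n+iT$ we have $\re(s/2)\geq1$, so $\zeta_K(s/2)^{-1}\ll T^\eps$. The upper bound in (ii) now follows from \eqref{eq:upper} with $p=2n$.

For (i), let $n=2$. Splitting $\Gamma x_0$ into finitely many orbits and rescaling, we may assume that $x_0\in L$ and $\Gamma=\mathbf G(\Q)\cap\mathcal U$, where $\mathcal U=\prod\mathcal U_\ell$ is a principal congruence subgroup of the stabilizer of $L$ in $\mathbf G(\A_f)$. By Witt's theorem, $\mathbf G(\Q)$ is transitive on the nonzero isotropic vectors. Because $n=2$, the stabilizer of $x_0$ is unipotent, and so satisfies strong approximation. Hence $\Gamma x_0=V\cap\mathcal Ux_0$.

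For almost all $\ell$, the orbit $\mathcal U_\ell x_0$ consists of all isotropic vectors in $L_\ell$ for which $\mathfrak c(x)$ is trivial at $\ell$. For the other $\ell$, it is a compact open subset of the cone. Thus for some $M$, the orbit $\Gamma x_0$ is the set of nonzero isotropic $x\in L$ which lie in certain classes modulo $ML$, and for which $\mathfrak c(x)$ has no prime factor coprime to $M$. Let $\phi$ be the indicator function of these classes. By M\"obius inversion,
\begin{equation}
E_{\Gamma,x_0}(z,s)=\sum_{(\mathfrak d,M)=1}\mu(\mathfrak d)Z_{\mathfrak dL,\phi}(z,s).
\end{equation}
Let $\mathfrak d_i$ be integral ideals representing the ray classes modulo $M$. If $\mathfrak d=\delta\mathfrak d_i$ with $\delta\equiv1\pmod M$, then multiplication by $\delta$ preserves $\phi$. Therefore
\begin{equation}
E_{\Gamma,x_0}(z,s)=\sum_i\Nm(\mathfrak d_i)^{s/2}Z_{\mathfrak d_iL,\phi}(z,s)\sum_{\mathfrak d\sim\mathfrak d_i}\frac{\mu(\mathfrak d)}{\Nm(\mathfrak d)^{s/2}}.
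\end{equation}
The inner sum is a fixed linear combination of reciprocals of Hecke $L$-functions at $s/2$, and these are $O(T^\eps)$ for $s=2+iT$. Applying \eqref{eq:upper} proves the upper bound in (i).

Every $\Gamma$ preserves some $\cO$-lattice $L$. Then $E_L$ is a finite linear combination of the series $E_{\Gamma,x_0}$, with coefficients bounded on vertical lines. So it remains only to prove the lower bound in (ii). The points used in Lemma \ref{lemma:resonance} need not lie in $\mathbb H^n_{\mathbb C}$. Instead we evaluate a sum over special points, an approach to large values that goes back to Rudnick and Sarnak \cite{RS} and is also used in \cite{Blomer} \cite{KY}.

Fix $v\in V$ with $Q(v)<0$, and let $z_0=\mathbb Cv$. Put $\mathbf H=SU(v^\perp)$ and
\begin{equation}
X=\{y\in v^\perp:\ Q(y)=-Q(v)\}.
\end{equation}
The isotropic lines are exactly the $K(y+v)$ with $y\in X(\Q)$, and $|y+v|_{z_0}=|v|_{z_0}$. The group $\mathbf H$ acts transitively on $X$, both over $\Q$ and over $\A$. We integrate $E_{gL}(z_0,s)$ over $g$ in the compact quotient $\mathbf H(\Q)\backslash\mathbf H(\A)$. By strong approximation for $\mathbf G$, each $gL$ equals $\gamma L$ for some $\gamma\in\mathbf G(\Q)$, and $E_{\gamma L}(z_0,s)=E_L(\gamma^{-1}z_0,s)$. Unfolding the sum over $X(\Q)$, we obtain finitely many points $z_j\in\mathbb H^n_{\mathbb C}$ and weights $m_j>0$ such that
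\begin{equation}
\label{eq:period}
\sum_jm_jE_L(z_j,s)=|v|_{z_0}^{-s}\prod_\ell J_\ell(s),\qquad
J_\ell(s)=\int_{X(\Q_\ell)}\Nm(\mathfrak c_\ell(y+v))^{s/2}\,dy.
\end{equation}
Here $dy$ is the invariant measure, normalized so that $X(\Z_\ell)$ has volume one for almost all $\ell$.

Multiplying by the Euler factor of $\zeta_K$ gives
\begin{equation}
\label{eq:localperiod}
\zeta_{K,\ell}(s/2)J_\ell(s)=\sum_{\beta\in K_\ell^\times/\cO_\ell^\times}|\Nm\beta|_\ell^{s/2}\operatorname{vol}\{y\in X(\Q_\ell):\ \beta(y+v)\in L_\ell\}.
\end{equation}
On substituting $x=\beta(y+v)$, this becomes the integral of $|\Nm(h(x,v)/Q(v))|_\ell^{s/2-n}$ over the cone in $L_\ell$, up to a constant. By homogeneity and Igusa's theorem \cite{Igusa}, it is a rational function of $\ell^{-s/2}$. It is nonzero, being positive for large real $s$.

Let $\chi$ be the quadratic character of $K$. For almost all $\ell$, we have $L_\ell=L'_\ell\oplus\cO_\ell v$ with both summands unimodular. Then only integral $\beta$ contribute to \eqref{eq:localperiod}. If $m=|\Nm\beta|_\ell^{-1}$, the volume is proportional to $m^{n-1}$ times the local density of representations of $-\Nm(\beta)Q(v)$ by $L'_\ell$. This lattice has rank $2n$ and character $\chi^n$, so by Siegel's formula \cite{Siegel} the density is $(1-\chi^n(\ell)\ell^{-n})\sum_{d\mid m}\chi^n(d)d^{1-n}$. Hence \eqref{eq:localperiod} equals
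\begin{equation}
\sum_{m\mid\ell^\infty}\frac{1}{m^{s/2}}\sum_{d\mid m}\chi(d)\sum_{d'\mid m}\chi^n(d')\Big(\frac m{d'}\Big)^{n-1}
=\frac{\zeta_{K,\ell}(s/2)\,\zeta_{K,\ell}(s/2-n+1)}{L_\ell(s-n+1,\chi^{n+1})},
\end{equation}
by the Rankin--Selberg identity for two divisor sums. Thus \eqref{eq:period} becomes
\begin{equation}
\sum_jm_jE_L(z_j,s)=|v|_{z_0}^{-s}\,R_0(s)\,\frac{\zeta_K(s/2-n+1)}{L(s-n+1,\chi^{n+1})},
\end{equation}
where $R_0$ is a product, over finitely many $\ell$, of nonzero rational functions of $\ell^{-s/2}$.

Take $s=n+iT$. Each factor of $R_0$ is periodic in $T$ with finitely many zeros in a period, so $|R_0(s)|\gg1$ on a set of $T$ of positive lower density. The denominator is $O(T^\eps)$. By the functional equation,
\begin{equation}
|\zeta_K(1-n/2+iT/2)|\asymp T^{n-1}|\zeta_K(n/2-iT/2)|\gg T^{n-1-\eps}.
\end{equation}
Hence $\max_j|E_L(z_j,n+iT)|\gg T^{n-1-\eps}$ on that set. Since there are finitely many $z_j$, one of them attains the maximum for arbitrarily large $T$ in the set, and Theorem \ref{thm:Picard} follows.

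\end{document}
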